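# Inherent structure dynamics in glass models: exact low temperature laws for the return probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a glassy system leaves its inherent structure and is later found in it again is studied analytically in trap models and facilitated spin models. Its maximum over time, $P$, was proposed on numerical grounds as a measure of confinement that separates strong from fragile glasses. We obtain the zero temperature limit of $P$ for every finite range facilitation rule in every dimension, in systems containing a number of defects of order one. The limit is 0 if isolated defects are inactive. It lies strictly between 0 and 1 if an isolated defect can move with the help of at most two others, and it is 1 in all remaining cases. Sharp laws are derived for the symmetrically (SCIC) and asymmetrically (ACIC) constrained Ising chains and for the trap model. The correspondence with fragility fails in both directions: there are strong glasses with $P\to1$, and a standard fragile model keeps $P$ away from 1 at every system size.

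## I. Introduction

At low temperature a glass former spends long periods near local minima of its energy, the inherent structures (IS) [1]. Slow relaxation can then have two causes. The system may be slow to leave a minimum, or it may leave often and almost always come back. Only the second deserves to be called confinement.

Fabricius and Stariolo [2] introduced two correlation functions whose difference measures such returns. Stariolo, Arenzon and Fabricius [3] simulated this difference in four models. On cooling, its peak decreased in the trap model [4], saturated in the SCIC, and kept growing in the ACIC and in a Lennard-Jones mixture. They attributed the growth to barriers that increase on cooling, as in fragile glasses, and suggested that it is a general property of cooperative dynamics.

Much has been learned about these models. The IS dynamics of facilitated models has a real space description [5,6]. The barriers and time scales of the ACIC are known [7–12], and perturbative treatments of the hierarchy of time scales have appeared recently [13]. General facilitation rules have been classified by their relaxation times [14,15]. In trap models, the difference between staying in a trap and returning to it is known to produce subaging below the glass temperature [16,17]. To our knowledge, none of these works determines the peak of Ref. [3] or the property of the dynamics that controls it.

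In this paper we do both for the stochastic models. With $\epsilon=T/T_0-1$ in the trap model, and $N\simeq\lambda e^{1/T}$ sites in the chains, we find:

| Model | Peak height $P$ |
|---|---|
| Traps, $d\ge3$ | $\sim\epsilon\ln G_d$, with $G_d$ the lattice Green function at the origin |
| Traps, $d=2$ | $\sim\epsilon\ln(1/\epsilon)$ |
| Traps, $d=1$ | $\to1/4$ |
| SCIC | $\to$ the constant (7) |
| ACIC | $1-6\lambda(1-e^{-\lambda})^{-1}e^{-1/T}+o(e^{-1/T})$ |

Our main result, Theorem 2, extends the comparison to all facilitation rules. It shows that the limit of $P$ is decided by configurations of at most three defects, and not by the growth of barriers.

Section II defines the correlations. Section III treats the trap model. Section IV contains the classification, the two chains and the counterexamples, and Section V concludes.

## II. Time correlation functions between inherent structures

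Consider a system in equilibrium. Following Refs. [2,3], $C_{IS}(t)$ is the probability that the IS at time $t$ equals the IS at time 0. The persistence $C^{\rm rem}_{IS}(t)$ is the probability that no observation up to time $t$ has found a different IS. We study

$$R(t)=C_{IS}(t)-C^{\rm rem}_{IS}(t),\qquad P=\sup_tR(t).$$

In the trap model each trap is an IS and the walker is observed continuously. The spin models evolve in continuous time, one unit being a Monte Carlo sweep, and are observed at integer times. At each observation a copy of the configuration is quenched by the zero temperature dynamics, with fresh randomness.

We need some standard consequences of detailed balance. Let $-\mathcal L$ be the generator, $\pi$ the equilibrium measure, and $g_I(A)$ the probability that configuration $A$ quenches to $I$. For $t>0$,

$$C_{IS}(t)=\sum_I(g_I,e^{-t\mathcal L}g_I)_\pi .$$

Hence $C_{IS}$, like $C^{\rm rem}_{IS}$, is nonincreasing. Since $e^{-x}\le(1+x)^{-1}$,

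$$C_{IS}(t)\le\int_0^\infty e^{-v}C_{IS}(vt)\,dv=\sum_I\big(g_I,(1+t\mathcal L)^{-1}g_I\big)_\pi .\tag{1}$$

Suppressing transitions together with their reverses lowers the Dirichlet form $(f,\mathcal Lf)_\pi$. It can therefore only increase the right side of (1).

Finally, suppose that a set $\mathcal B$ is left at rate at most $w$. The equilibrium fluxes into and out of $\mathcal B$ are equal, so

$$\Pr(\mathcal B\text{ is visited during }[0,t])\le\pi(\mathcal B)(1+wt).\tag{2}$$

## III. The trap model

A walker on $\mathbb Z^d$ waits at $x$ for an exponential time of mean $\tau_x$ and then jumps to a uniformly chosen neighbour. Quenched exponential energies give independent $\tau_x\ge1$ with $\Pr(\tau_x>u)=u^{-1-\epsilon}$ and mean $\bar\tau=(1+\epsilon)/\epsilon$. Equilibrium exists for $\epsilon>0$. In equilibrium the initial trap, placed at the origin, is weighted by its lifetime. Thus $\tau_0$ has density $\epsilon\tau_0^{-1-\epsilon}$, and the other traps are unbiased. Brackets denote averages, including the average over disorder.

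**Theorem 1.** *As $\epsilon\to0$,*

$$P\to\tfrac14\ \ (d=1),\qquad P\sim\epsilon\ln(1/\epsilon)\ \ (d=2),\qquad P\sim\epsilon\ln G_d\ \ (d\ge3).$$

*Here $G_d$ is the mean number of visits of a simple random walk to its starting point, the initial one included. For $d\ge3$, $P\le\epsilon\ln G_d$ at every $T>T_0$.*

*Proof.* Let $u$ be the time spent at the origin divided by $\tau_0$. On this clock, departures form a Poisson process of rate 1. Let $\sigma_u$ be the total duration of the excursions begun up to $u$, infinite if one of them never ends. The process $\sigma$ is independent of $\tau_0$.

The walker is at the origin at time $t$, having left it before, exactly when $\tau_0u+\sigma_u=t$ for some $u$ with $\sigma_u>0$. On each interval where $\sigma$ is constant, change variables from $\tau_0=(t-\sigma_u)/u$ to $u$. Then $|d\tau_0|/\tau_0=du/u$, and we obtain the exact formula

$$R(t)=\epsilon\int_0^\infty\frac{du}{u}\left\langle\Big(\frac{u}{t-\sigma_u}\Big)^{\epsilon}\mathbf 1\{0<\sigma_u\le t-u\}\right\rangle .\tag{3}$$

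*Case $d\ge3$.* An excursion never ends with probability $1/G_d$. The bracket in (3) is therefore at most $\Pr(0<\sigma_u<\infty)=e^{-u/G_d}-e^{-u}$. Frullani's integral gives $R(t)\le\epsilon\ln G_d$.

For the converse, write $\tau_x=U_x^{-1/(1+\epsilon)}$ for $x\ne0$, with $U_x$ uniform on $(0,1)$. Then $\sigma_u\le\sigma_u^*$, where $\sigma^*$ is built from $1/U_x$. Thus

$$R(t)/\epsilon\ge\int_0^\infty\frac{du}{u}\,(u/t)^\epsilon\Pr(0<\sigma^*_u\le t-u).$$

Letting $\epsilon\to0$ and then $t\to\infty$, the right side tends to $\ln G_d$ by monotone convergence.

*Case $d\le2$, upper bound.* For fixed disorder, let $\psi(t)$ be the mean of $1-e^{-D/t}$, where $D$ is the duration of one excursion. Let $\psi_0(t)$ be its value when all $\tau_x=1$. The bound $\tau_x\ge1$ and Jensen's inequality give, respectively,

$$\psi(t)\ge\psi_0(t),\qquad\langle\psi(t)\rangle\le\psi_0(t/\bar\tau).$$

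For $t\ge1$, the standard random walk Green function gives $\psi_0(t)\asymp t^{-1/2}$ in $d=1$ and $\psi_0(t)\asymp1/(1+\ln t)$ in $d=2$.

By renewal at the origin, the walker is there at an independent exponential time of mean $t$ with probability $\tau_0/(\tau_0+t\psi)$. Apply (1) in each realization of the disorder, and extend the integral over $\tau_0$ to $(0,\infty)$. This yields

$$C_{IS}(t)\le\frac{\pi\epsilon}{\sin\pi\epsilon}\,\big(t\psi_0(t)\big)^{-\epsilon}.$$

For $t\ge1$ we also have

$$C^{\rm rem}_{IS}(t)=t^{-\epsilon}\int_0^t\epsilon v^{\epsilon-1}e^{-v}dv\ge(1-\epsilon)t^{-\epsilon}.$$

Hence $R(t)\le\epsilon$ for $t\le1$, and uniformly in $t\ge1$,

$$R(t)\le t^{-\epsilon}\big(\psi_0(t)^{-\epsilon}-1\big)+O(\epsilon).$$

In $d=1$ this is $y-y^2+O(\epsilon)\le\frac14+O(\epsilon)$, with $y=t^{-\epsilon/2}$. In $d=2$ put $x=\epsilon\ln t$. Then $(1+\ln t)^\epsilon\le\epsilon^{-\epsilon}(1+\epsilon x)$, so $R(t)\le\epsilon^{-\epsilon}-1+O(\epsilon)$.

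*Case $d\le2$, lower bound.* Put $M=1/\psi_0(t/\bar\tau)$. We have $\langle1-e^{-\sigma_u/t}\rangle=\langle1-e^{-u\psi}\rangle\le u/M$, so $\Pr(\sigma_u>t/2)\le3u/M$. If $M\le t/2$, Eq. (3) gives

$$R(t)\ge t^{-\epsilon}\int_1^M\epsilon u^{\epsilon-1}\Big(1-e^{-u}-\frac{3u}M\Big)du\ge t^{-\epsilon}\big[M^\epsilon-1-O(\epsilon)M^\epsilon\big].$$

In $d=1$ choose $t=4^{1/\epsilon}$, for which $M^\epsilon\to2$. In $d=2$ choose $\ln t=1/[\epsilon\ln(1/\epsilon)]$, for which $t^{-\epsilon}\to1$ and $M^\epsilon-1\sim\epsilon\ln(1/\epsilon)$. Both choices match the upper bounds. ∎

This accounts for the decrease observed in $d=2,3$ [3]. That decrease does not follow from the flatness of the landscape, since the peak survives in $d=1$.

## IV. Kinetic models with dynamical constraints

A configuration is the set $A$ of up spins, or defects. A model is a finite family $\mathcal U$ of finite nonempty subsets of $\mathbb Z^d\setminus\{0\}$, whose range in the maximum norm we call $r$. Site $x$ is *facilitated* if $x+U\subset A$ for some $U\in\mathcal U$. A facilitated spin flips down at rate 1 and up at rate $z=e^{-1/T}$. A configuration is *stable* if none of its defects is facilitated.

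In equilibrium the spins are independent, with defect density $c=z/(1+z)$. We use a periodic lattice of $N=L^d$ sites and condition on $A\neq\emptyset$. Except in Section IV F, we take

$$T\to0,\qquad Nz\to\lambda\in(0,\infty).$$

This is the protocol of Ref. [3], where $\lambda=4$ for the SCIC and $\lambda=8$ for the ACIC. "With high probability" refers to this limit. A model is *strong* if its relaxation time $\tau$ (the inverse spectral gap on $\mathbb Z^d$) has $T\ln\tau$ bounded as $T\to0$, and *fragile* otherwise.

Let $S$ be the set of sites facilitated by a lone defect at the origin. Let $\mathcal O_n$ be the set of configurations on $\mathbb Z^d$ that can be reached from $\{0\}$ without ever having more than $n+1$ defects. Define two barriers, possibly infinite:

$$b=\min\{n:\ \{y\}\in\mathcal O_n\text{ for some }y\ne0\},\qquad b_*=\min\{n:\ \mathcal O_n\text{ is infinite}\}.$$

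A displacement can be repeated, so $b_*\le b$.

**Theorem 2.** *Let $\Phi(x)=(e^{\lambda x}-1)/(e^\lambda-1)$. For every family $\mathcal U$ in every dimension, $P$ converges as follows.*

*(a) If $S=\emptyset$, then $P\to0$.*

*(b) If $b\le2$, there are a constant $\kappa>0$ and a symmetric random walk with return probability $p(\theta)$ such that, uniformly in $t$,*

$$C_{IS}(t)=\Phi\big(p(z^bt)\big)+o(1),\qquad C^{\rm rem}_{IS}(t)=\Phi\big(e^{-\kappa z^bt}\big)+o(1).\tag{4}$$

*The limit of $P$ is $\max_\theta[\Phi(p(\theta))-\Phi(e^{-\kappa\theta})]$, which lies strictly between 0 and 1.*

*(c) If $S\ne\emptyset$ and $b\ge3$, then $b_*\ge3$ and $P\to1$. More precisely,*

$$R(t)\to1\ \text{ if }\ z^{-2}\ll t\ll z^{-b_*},\qquad R(t)\to0\ \text{ if }\ t\ll z^{-2}\text{ or }t\gg z^{-b}.\tag{5}$$

When $b_*=\infty$, the condition $t\ll z^{-b_*}$ means $t\le z^{-n}$ for some fixed $n$. The proof separates time scales in the manner usual for metastable chains [18]. Its key point is that changing the IS never costs more than two extra defects, whatever the rule.

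### A. Dynamics of a lone defect

Assume $S\ne\emptyset$ and put $a=\min(b,2)$. From a pair $\{x,x+s\}$ with $s\in S$, the defect $x$ can be removed only if $-s\in S$. Hence $b=1$ exactly when $S\cap(-S)\neq\emptyset$. If $b\ge2$, every unstable pair has the form $\{x,x+s\}$ and quenches to $\{x\}$.

**Lemma 1.** *The set $\mathcal O_a$ is finite up to translations. If $b\ge2$, then $\mathcal O_2$ contains a stable pair. If $b\ge3$, then $b_*\ge3$.*

*Proof.* The case $b=1$ is immediate, so let $b\ge2$. Consider a pair $\{x,x'\}$ with $|x-x'|>2r$. Its only moves add a defect at $x+s$ or $x'+s$, with $s\in S$. In the resulting triple, only the added defect can be removed. Such a pair is therefore not connected to a single defect within $\mathcal O_2$. It follows that pairs in $\mathcal O_2$ have diameter at most $2r$, and triples at most $3r$.

Next take $s\in S$ of maximal length. The path

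$$\{0\}\to\{0,s\}\to\{0,s,2s\}\to\{0,2s\}\tag{6}$$

is allowed. Its last pair is stable, because $\pm2s\notin S$.

Finally, if $\mathcal O_2$ is infinite, it contains some $B$ and $B+y$ with $y\ne0$. Then $B+y$ is connected to both $\{0\}$ and $\{y\}$, so $b=2$. ∎

In particular, deciding whether $b\le2$ is a finite computation. Now let $\zeta_t$ be the dynamics on $\mathbb Z^d$ started from $\{0\}$.

**Lemma 2.** *(i) Suppose $\mathcal O_n$ is finite up to translations and $t\ll z^{-n-1}$. With high probability, $\zeta$ stays in $\mathcal O_n$ up to time $t$ and $\zeta_t$ is a single defect.*

*(ii) There are $\kappa>0$ and a symmetric continuous time random walk $Y$ of total jump rate $\rho\le\kappa$, with $\rho>0$ exactly when $b\le2$, such that for $z^at\to\theta$:*

- *$\Pr(\zeta_t=\{0\})\to p(\theta):=\Pr(Y_\theta=0)$;*
- *the probability that all quenches up to time $t$ give $\{0\}$ tends to $e^{-\kappa\theta}$;*
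- *the region visited by $\zeta$ up to time $t$ is bounded in probability.*

*Proof.* (i) Suppress the moves that leave $\mathcal O_n$, and identify translates. The resulting finite chain is reversible with weights $z^{|B|-1}$. Started from a single defect, it is therefore in state $B$ with probability at most $z^{|B|-1}$ at all times. Suppressed moves start from $|B|=n+1$ and have total rate $O(z)$. One of them is attempted before $t$ with probability $O(z^{n+1}t)$.

(ii) By (i) and Lemma 1 we may restrict the dynamics to $\mathcal O_a$. Cut the trajectory into excursions between visits to single defects. These are independent and identically distributed up to translation. Call an excursion *full* if it reaches $a+1$ defects.

Excursions start at rate $|S|z$. For $a=1$ all are full. For $a=2$ a fraction asymptotically proportional to $z$ are full. The others last a time of order one and change neither the position nor the IS.

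Once a full excursion has reached $a+1$ defects, its sequence of states converges, as $z\to0$, to the following chain. If some defect is removable, remove one chosen uniformly. Otherwise add a defect at a uniformly chosen facilitated site.

This chain can reach a single defect from any state: follow a path in $\mathcal O_a$ towards a single defect, stop at the first unstable pair, and remove a defect. By Lemma 1, the number of steps then has an exponential tail, uniformly for small $z$. The duration of a full excursion is thus $O(z^{1-a})\ll z^{-a}$.

On the time scale $z^{-a}$, full excursions therefore become instantaneous and form a Poisson process of positive rate. The position converges to a compound Poisson walk $Y$, and the visited region is bounded in probability. The walk is symmetric because an excursion and its time reversal have the same probability.

Clearly $\rho>0$ if $b=1$, and $\rho=0$ if $b\ge3$. For $b=2$, give the label $x$ to $\{x\}$ and to the pairs $\{x,x+s\}$, $s\in S$. A path in $\mathcal O_2$ from $\{0\}$ to $\{y\}$ contains two successive labelled states with different labels. Between them it visits only triples and stable pairs. This stretch has positive probability in the limiting chain, so $\rho>0$.

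It remains to find which full excursions are detected by the quenches. One that ends at another site, or visits a stable pair, is detected with high probability, since these states last a time of order $1/z$. Any other lasts a time of order one. Its detection depends only on its own trajectory, its quenches, and its starting time modulo 1.

That phase is asymptotically uniform and independent of everything else. Indeed, the preceding waiting time is exponential with vanishing rate $|S|z$, and the fractional part of an exponential variable is independent of its integer part. Detection is thus an independent thinning of the Poisson process. Let $\kappa$ be the thinned rate. Then $\kappa\ge\rho$, and for $a=2$ the path (6) gives $\kappa>0$. ∎

### B. Proof of the classification

The initial number of defects converges to a Poisson variable of mean $\lambda$ conditioned to be positive. Its generating function is $\Phi$. For any fixed distance, the probability that two defects lie within that distance is $O(Nz^2)=O(z)$. If $S=\emptyset$, the initial configuration is therefore frozen with high probability. This proves (a).

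Let $S\neq\emptyset$, and run an independent copy of $\zeta$ from each initial defect. As long as the visited regions are bounded and more than $2r$ apart, their union is the true dynamics, and the quench acts on them independently. Lemma 2 then gives, for $z^at\to\theta$,

$$C_{IS}(t)\to\Phi(p(\theta)),\qquad C^{\rm rem}_{IS}(t)\to\Phi(e^{-\kappa\theta}).$$

If $b\le2$, both limits decrease continuously from 1 to 0. The correlations are monotone, so the convergence is uniform, which is (4). For $\theta>0$ the walk can leave and return, so $1>p(\theta)>e^{-\rho\theta}\ge e^{-\kappa\theta}$. This proves (b).

If $b\ge3$, the same limit and monotonicity show that $C^{\rm rem}_{IS}(t)$ tends to 1 for $t\ll z^{-2}$ and to 0 for $t\gg z^{-2}$. For $n<b_*$, the set $\mathcal O_n$ is finite and its only single defect is $\{0\}$. Lemma 2(i) then gives $C_{IS}(t)\to1$ for $t\ll z^{-n-1}$. Since $b_*\ge3$, we conclude that $P\to1$.

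Finally let $b<\infty$ and $t\gg z^{-b}$. Write $\Pi_t$ for the transition probabilities and fix an integer $M$. Let $A$ have sufficiently separated defects, and move one of them by $y,2y,\dots,My$ to obtain $A_1,\dots,A_M$. Each $A_j$ has the weight of $A$. It is joined to $A$ by a self-avoiding path of bounded length, each step of which carries equilibrium flux at least $\pi(A)z^b$.

The function $f=e^{-t\mathcal L}\mathbf 1_A$ satisfies $(f,\mathcal Lf)_\pi\le\pi(A)/t$ and $f(A_j)=\Pi_t(A,A_j)$. The Cauchy–Schwarz inequality along the path gives

$$|\Pi_t(A,A)-\Pi_t(A,A_j)|^2=O(z^{-b}/t)\to0 .$$

Since $\sum_j\Pi_t(A,A_j)\le1$, we get $\Pi_t(A,A)\le1/M+o(1)$. The configurations at times 0 and $t$ are stable with high probability, so $C_{IS}(t)=\sum_A\pi(A)\Pi_t(A,A)+o(1)$. As $M$ is arbitrary, $C_{IS}(t)\to0$. ∎

**Corollary.** *If $b<\infty$, the model is strong. Hence every fragile model with $S\ne\emptyset$ has $P\to1$.*

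*Proof.* We use the usual path comparison for non-cooperative models [10,14]. Along a path from $\{0\}$ to $\{y\}$, list the sites other than 0 in order of first excitation, up to $x_k=y$. In any configuration containing 0, one can excite those of $x_1,\dots,x_{k-1}$ that are down, flip $y$, and undo the excitations in reverse order. The reversed path does the same for $-y$.

Consequently, the Dirichlet form of independent SCICs on the lines $x+\mathbb Zy$ is at most a power of $1/z$ times that of the model. The SCIC has $\tau\asymp z^{-3}$ [10], so our $\tau$ is bounded by a power of $1/z$. ∎

### C. The symmetrically constrained Ising chain

Here $S=\{1,-1\}$ and $b=1$. Excursions start at rate $2z$ and last an exponential time of rate 2. Independently of their duration, half of them displace the defect by one site. Thus $\rho=1$ and $p(\theta)=e^{-\theta}I_0(\theta)$, where $I_0$ is the modified Bessel function.

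An excursion that does not displace the defect escapes detection with probability $2^{-K}$, where $K$ is the number of observations it covers. With a uniform starting phase, $\Pr(K\ge k)=\frac12(1-e^{-2})e^{-2(k-1)}$ for $k\ge1$. Therefore

$$\kappa=1+\sum_{k\ge1}2^{-k}\Pr(K\ge k)=1+\frac{1-e^{-2}}{2(2-e^{-2})}\approx1.232 ,$$

and the saturation seen in Ref. [3] occurs at the value

$$\lim_{T\to0}P=\max_{\theta>0}\frac{\exp[\lambda e^{-\theta}I_0(\theta)]-\exp[\lambda e^{-\kappa\theta}]}{e^\lambda-1}.\tag{7}$$

The long time part of the limiting $C_{IS}$ is algebraic, $\lambda(e^\lambda-1)^{-1}(2\pi\theta)^{-1/2}$.

### D. The asymmetrically constrained Ising chain

Here $S=\{1\}$. We use two known facts.

* **(F1)** Consider a segment that starts all down and has a permanent defect on its left. With at most $n$ defects in the segment at any time, exactly its first $2^n-1$ sites can be reached [7,8]. The upper bound persists if the boundary defect is only sometimes present.
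* **(F2)** A segment of four sites with a permanent defect on its left has mixing time $O(z^{-2})$. This follows from $\tau=O(z^{-2})$ [11] and Theorem 1 of Ref. [12].

By (F1), $b=b_*=\infty$, so $P\to1$. The approach to this limit can also be found.

**Theorem 3.** *Let $\bar n=\lambda/(1-e^{-\lambda})$. In the ACIC, $P=1-6\bar nz+o(z)$.*

*Proof.* Call the distance from a defect to the next defect on its left its *gap*. Take $z^{-2}\ll t\le z^{-5/2}$. Let $\mathcal B$ be the event that at least one of the following occurs:

- three defects lie within 17 consecutive sites at time 0 or at time $t$;
- five defects lie within 9 consecutive sites at some time in $[0,t]$.

By (2), $\Pr(\mathcal B)=O(z^2+z^4t)=o(z)$.

*Step 1: defects with large gaps survive.* Outside $\mathcal B$, a defect $x$ with gap at least 5 at time 0 survives throughout $[0,t]$, and site $x-1$ stays down.

Indeed, if the gap is at least 9, exciting $x-1$ requires four defects in $[x-8,x-1]$ by (F1). With $x$, this makes five. If the gap is between 5 and 8, the next defect on the left has gap at least 9 and so survives. Exciting $x-1$ then requires three defects in $[x-4,x-1]$, which again makes five in $[x-8,x]$. By time reversal, the same holds for defects with gap at least 5 at time $t$.

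*Step 2: the correlation.* Let $\mathcal E_0$ and $\mathcal E_t$ be the events that some defect has gap 2, 3 or 4 at the indicated time. Each has probability $3\bar nz+o(z)$.

Outside $\mathcal B$, the quenches at times 0 and $t$ remove exactly the defects of gap 1. If neither event occurs, Step 1 shows that the two IS coincide. If exactly one occurs, they differ, because only one of them has two defects within distance 4.

Outside $\mathcal B$, the event $\mathcal E_t$ requires an initial defect $y$ that survives and has a defect among the four sites to its right at time $t$. While $y$ survives, these four sites evolve as the segment in (F2). For each $y$ the probability is therefore $o(1)$, uniformly in the initial configuration $A_0$. Hence

$$\Pr(\mathcal E_0\cap\mathcal E_t)\le\Pr(\mathcal B)+o(1)\,\langle|A_0|\mathbf 1_{\mathcal E_0}\rangle=o(z),$$

and

$$1-C_{IS}(t)=6\bar nz+o(z).\tag{8}$$

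*Step 3: the persistence.* Outside $\mathcal B$ some defect $y$ survives. The states 00 and 01 of the two sites to its right give IS that differ at $y+2$.

From any state, these two sites reach 00 in a time $O(1/z)$ with probability bounded below. The sequence $00\to10\to11\to01$ then occurs at a rate of order $z^2$. Both 00 and 01 last a time of order $1/z$. So in each interval of length of order $1/z$, both states are observed with probability at least of order $z$. This gives

$$C^{\rm rem}_{IS}(t)\le\Pr(\mathcal B)+\langle|A_0|\rangle\,e^{-{\rm const}\,z^2t}.$$

At $t\simeq z^{-5/2}$ this is $o(z)$, and (8) yields $P\ge1-6\bar nz+o(z)$.

*Step 4: the upper bound.* For fixed $\theta$, $C^{\rm rem}_{IS}(\theta z^{-2})$ has a positive limit by Section IV B. We can therefore choose $t_1$ with $z^{-2}\ll t_1\le z^{-5/2}$ and $C^{\rm rem}_{IS}(t_1)\gg z$. For $t\le t_1$ we have $1-R(t)\ge C^{\rm rem}_{IS}(t_1)\gg z$. For $t\ge t_1$ we have $1-R(t)\ge1-C_{IS}(t_1)=6\bar nz+o(z)$. ∎

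The peak height is thus reached, up to $o(z)$, at an Arrhenius time. At that time only gaps of length at most 4 have relaxed, and the barriers that grow on cooling play no role.

### E. Strong glasses with complete confinement

Let spin $x$ be facilitated when $x-1$ or $x+m$ is up, so that $S=\{1,-m\}$. The case $m=1$ is the SCIC.

**Theorem 4.** *For these chains, $b=b_*=\lceil\log_2(m+1)\rceil$. All of them are strong. The peak saturates below 1 for $m\le3$ and tends to 1 for $m\ge4$.*

*Proof.* Assign to site $x$ the level $x \bmod (m+1)$. Both elements of $S$ raise the level by one. Start from $\{0\}$. Until level $m$ is occupied, level 0 is frozen and the set of occupied levels changes by ACIC moves.

If $2^n-1<m$, then by (F1) level $m$ is never reached within $\mathcal O_n$. A defect of level $k$ is then a sum of $k$ elements of $S$, so $\mathcal O_n$ is finite.

If $2^n-1\ge m$, ACIC moves excite site $m$ using at most $n$ additional defects. The origin can then be removed. Let $y$ be the leftmost remaining defect. Run the ACIC path backwards, performing only the flips to the right of $y$. These flips are allowed, involve at most $n+1$ defects, and end at $\{y\}$.

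Since $b_*\le b$, the formula follows. Theorem 2 and the Corollary give the rest. ∎

By (5), for $m\ge4$ the limit of $R$ as a function of $T\ln t$ is a rectangle of height 1 on the interval from 2 to $\lceil\log_2(m+1)\rceil$. In the ACIC this interval is unbounded. These strong chains differ from the ACIC in the width of the peak, while its limiting height is the same.

### F. A fragile glass without complete confinement

In the two-spin facilitated Fredrickson–Andersen model on the square lattice, a spin is facilitated when at least two of its four neighbours are up. The model is cooperative and fragile, with $\ln\tau$ at least of order $1/z$ [10,19]. It has $S=\emptyset$, so $P\to0$ when $Nz\to\lambda$. One could object that such systems are too small to show any dynamics. The next result covers all sizes.

**Theorem 5.** *There are $\delta>0$ and $T_1>0$ such that this model has $P\le1-\delta$ for all $T<T_1$ and all $L\ge4$.*

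*Proof.* Suppose that $R(t)\ge1/2$. Then $t\ge1$ and $C^{\rm rem}_{IS}(t)\le1/2$. Let $Z=1-(1-c)^N\ge\frac12\min(1,Nc)$ be the probability of a nonempty configuration under the product measure. Below, $\delta_1$ and $\delta_2$ are positive absolute constants.

*Step 1: size and time cannot be small.* Nothing moves unless two defects lie within distance 2. This has probability $O(Nz^2/Z)=O(z+Nz^2)$. For small $z$ we must therefore have $Nz^2\ge\delta_1$, and then $Z\to1$ uniformly.

Suppose all nearest neighbour clusters of defects have at most three sites. Then the removable defects are exactly the middle sites of the clusters of three, and the quench removes all of them. A flip between two such configurations does not change the IS. Changing the IS thus requires a connected set of four defects. By (2), and after decreasing $\delta_1$, we get $Nz^4t\ge\delta_1$.

Put $t'=\min(t,\lfloor z^{-2}\rfloor)$, so that $Nz^4t'\ge\delta_1/2$.

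*Step 2: a restricted dynamics.* Choose at least $N/64$ disjoint $4\times4$ blocks, each consisting of a $2\times2$ core and a frame. Suppress all flips except those in cores whose frame is empty. Let $\tilde C$ be the IS correlation of this dynamics, with the original quench. Under the product measure the blocks now evolve independently.

With probability of order $z^2$, a block has an empty frame and a core consisting of one given diagonal. Such a core gains a third defect at rate $2z$. It then loses that same defect at rate 1, or becomes full at rate $z$.

If filling is suppressed, the core has three defects with probability at most $2z$ at any time. By Jensen's inequality, for $k\le z^{-2}$ the core therefore avoids filling and is back in its diagonal at time $k$ with probability at least $e^{-2}-2z$.

Passage to the other diagonal within one time unit, through the full core, has probability at least of order $z^2$. Summing over the $t'$ unit intervals in which a single such passage can occur, the core is in the other diagonal at time $t'$ with probability at least of order $z^2t'$.

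A diagonal inside an empty frame is untouched by the quench, so this event changes the IS. Hence, for small $z$,

$$\tilde C(t')\le Z^{-1}\exp(-{\rm const}\,Nz^4t')\le1-\delta_2 .$$

*Step 3: comparison.* By (1) and the monotonicity of both correlations,

$$R(t)\le C_{IS}(t')\le\int_0^\infty e^{-v}\tilde C(vt')\,dv\le1-\delta_2/e .$$

Thus $P\le\max(1/2,\,1-\delta_2/e)$. ∎

## V. Conclusions

We have replaced the three trends observed in the stochastic models of Ref. [3] by exact asymptotic laws, and classified all facilitated models at the system sizes used there. When an isolated defect is active, changing the IS costs at most two additional defects. If the defect can also move at that cost, leaving and forgetting the IS take comparable times and the peak saturates below 1. Otherwise these times separate and the peak tends to 1.

Part of the proposal of Ref. [3] is therefore a theorem: a fragile model with active isolated defects becomes completely confined. However, fragility is neither necessary nor sufficient for $P\to1$. The chain facilitated from $x-1$ or $x+4$ is strong and completely confined. The two-spin facilitated model is fragile and cooperative, and is not completely confined at any size. Saturation occurs even in a flat landscape, as the one-dimensional trap model shows.

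Our results concern low temperature limits and do not assert that $P$ is monotone in $T$. They do not cover the Lennard-Jones mixture. They do show that a growing peak in that system would not, by itself, establish that its barriers grow on cooling.
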